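\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\lam}{\lambda}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\begin{document}

\title{A Short Proof of a Theorem on Normal Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(\blam)$ be the integral closure of $(x_1^{\lam_1},\ldots,x_n^{\lam_n})$
in a polynomial ring over a field, let $\ell=\lcm(\lam_1,\ldots,\lam_{n-1})$,
and let $\blam'$ be obtained from $\blam$ by adding $\ell$ to $\lam_n$.
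Reid, Roberts and Vitulli showed that normality passes from $I(\blam')$ to
$I(\blam)$, and that it passes back when $\lam_n\ge\ell$. We give a short,
self-contained proof, in which both implications are read off from one identity
between nonnegative integers. The proof applies to each power of the ideals
separately. We then show that the hypothesis $\lam_n\ge\ell$ can be weakened to
$\lam_n\ge\ell-\min(\lam_1,\ldots,\lam_{n-1})$.
\end{abstract}
\maketitle

\section{Introduction}

An ideal is called normal if each of its positive powers is integrally closed.
This paper concerns the normality of the ideals
$I(\blam):=\overline{J(\blam)}$, where
$J(\blam):=(x_1^{\lam_1},\ldots,x_n^{\lam_n})$ in $R:=K[x_1,\ldots,x_n]$,
$K$ is a field, and $\blam=(\lam_1,\ldots,\lam_n)$ has positive integer entries.

Bruns and Gubeladze \cite[Theorem 1.6]{BG} considered the lattice simplex cut out
of the positive orthant by $\sum a_i/\lam_i\le 1$. They found that its normality
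is unaffected when one entry of $\blam$ is increased by the least common multiple
of the others; see \cite{ABL} for a recent extension. The main result of Reid,
Roberts and Vitulli in \cite{RRV} is the following counterpart for ideals.

\begin{theorem}\label{main} {\rm \cite[Theorem 5.1]{RRV}}
Set $\ell=\lcm(\lam_1,\ldots,\lam_{n-1})$ and
$\blam'=(\lam_1,\ldots,\lam_{n-1},\lam_n+\ell)$.
\begin{enumerate}
\item[{\rm (a)}] The normality of $I(\blam')$ implies that of $I(\blam)$.
\item[{\rm (b)}] When $\lam_n\ge\ell$, the normality of $I(\blam)$ implies that
of $I(\blam')$.
\end{enumerate}
\end{theorem}

Since the variables may be permuted, any other entry can play the role of
$\lam_n$. The theorem is surveyed in \cite{V} and applied in \cite{A}, but the
only proof we know of in the literature is the original one. That proof sorts the
minimal generators of the two normalized Rees algebras into four types, and shows
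by a separate argument in each direction that a linear change of coordinates
preserves minimality \cite[Propositions 5.6 and 5.7]{RRV}.

We use neither Rees algebras nor minimal generators. We fix a monomial in
$x_1,\ldots,x_{n-1}$, split it into $d$ factors, and multiply each factor by the
least power of $x_n$ that puts it in the ideal. The product may use more copies of
$x_n$ than membership in the integral closure of the $d$-th power requires. For
$\lam_n=m$ we call the excess $D_m$. Then
\[ D_m\ge 0 \qquad\text{and}\qquad D_{m+\ell}=D_m+D_\ell , \]
and both parts of the theorem follow at once.

Two ingredients have precedents. The rounding identity \eqref{period} below is a
form of the equivalence $(*)$ in the proof of \cite[Proposition 5.6]{RRV}, and
Al-Ayyoub \cite{A} uses ceilings of the same kind to list the generators of
$I(s,\ldots,s,t)$. The new step is to apply the identity to the excess of a fixed
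splitting.

The paper is arranged as follows. Section 2 recalls, with proof, the standard
description of $\overline{I(\blam)^d}$. Section 3 proves Theorem \ref{main}.
The authors of \cite{RRV} left open whether the hypothesis $\lam_n\ge\ell$ is
sharp. In Section 4, which is not needed for Theorem \ref{main}, we show that it
can be weakened.

\smallskip
\textbf{Conventions.} We write $\N$ for the nonnegative integers and $\Z_+$ for
the positive integers. For $u\in\Z$ we put $u^+=\max(u,0)$. A vector
$\balpha=(a_1,\ldots,a_k)\in\N^k$ with $k\le n$ determines the monomial
$x^{\balpha}=x_1^{a_1}\cdots x_k^{a_k}$.

\section{Background}

The only general fact we assume is that the integral closure of an ideal is an
ideal \cite[Chapter 1]{SH}. The lemma below is well known; compare
\cite[Section 1.4]{SH} and \cite[Lemma 3.6 and Remark 3.8]{RRV}. We include the
usual argument.

\begin{lemma}\label{closure}
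For $d\in\Z_+$, the ideal $\overline{I(\blam)^d}$ is spanned over $K$ by the
monomials $x^{\balpha}$ with $a_1/\lam_1+\cdots+a_n/\lam_n\ge d$.
\end{lemma}

\begin{proof}
Give $x_i$ the weight $1/\lam_i$, and let $F_d$ be the ideal spanned by the
monomials of weight at least $d$. Suppose that $f\ne0$ satisfies
$f^k+c_1f^{k-1}+\cdots+c_k=0$ with $c_j\in (F_d)^j$. If the lowest weight component
$g$ of $f$ had weight $e<d$, then every term of every $c_jf^{k-j}$ would have
weight greater than $ke$, forcing $g^k=0$. Hence $F_d$ is integrally closed.

Write $J=J(\blam)$ and $L=\lam_1\cdots\lam_n$. If $x^{\balpha}\in F_d$, then
$(x^{\balpha})^L=\prod_i(x_i^{\lam_i})^{La_i/\lam_i}$ lies in $(J^d)^L$, so
$x^{\balpha}$ is integral over $J^d$. Since $J^d\subseteq F_d$, we get
$\overline{J^d}=F_d$. In particular $I(\blam)=F_1$. Thus
$J^d\subseteq I(\blam)^d\subseteq F_d$, and taking integral closures finishes the
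proof.
\end{proof}

\section{Comparison of $I(\blam)$ and $I(\blam')$}

From now on $\lam_1,\ldots,\lam_{n-1}$ are fixed and $\ell$ is their least common
multiple.

\begin{notn}
For $m\in\Z_+$ let $I_m=I(\lam_1,\ldots,\lam_{n-1},m)$. For
$\balpha\in\N^{n-1}$, $u\in\Z$ and $m\in\N$ define the integers
\[ w(\balpha)=\sum_{i=1}^{n-1}\frac{\ell}{\lam_i}\,a_i ,\qquad
   h_m(u)=\left\lceil\frac{m\,u^+}{\ell}\right\rceil . \]
\end{notn}

Because $(u+v)^+\le u^++v^+$ and the ceiling is nondecreasing and subadditive, we
have
\begin{equation}\label{subadd}
h_m(u+v)\le h_m(u)+h_m(v).
\end{equation}
Because $h_\ell(u)=u^+$ is an integer, we also have
\begin{equation}\label{period}
h_{m+\ell}(u)=h_m(u)+h_\ell(u).
\end{equation}

\begin{definition}
Let $d\in\Z_+$. A \emph{$d$-splitting} of $\balpha\in\N^{n-1}$ is a tuple
$\sigma=(\balpha_1,\ldots,\balpha_d)$ of vectors in $\N^{n-1}$, possibly zero,
with sum $\balpha$. Put $u_j=\ell-w(\balpha_j)$. For $m\in\N$ the \emph{defect} of
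$\sigma$ is
\[ D_m(\sigma)=h_m(u_1)+\cdots+h_m(u_d)-h_m(u_1+\cdots+u_d). \]
\end{definition}

The $u_j$ do not depend on $m$. Hence \eqref{subadd} and \eqref{period} give, for
every splitting $\sigma$ and every $m\in\N$,
\begin{equation}\label{key}
D_m(\sigma)\ge0 \qquad\text{and}\qquad
D_{m+\ell}(\sigma)=D_m(\sigma)+D_\ell(\sigma).
\end{equation}

\begin{lemma}\label{criterion}
Let $m,d\in\Z_+$. Then $I_m^d$ is integrally closed if and only if every
$\balpha\in\N^{n-1}$ has a $d$-splitting $\sigma$ with $D_m(\sigma)=0$.
\end{lemma}

\begin{proof}
Let $\balpha\in\N^{n-1}$ and $b\in\N$. By Lemma \ref{closure}, the monomial
$x^{\balpha}x_n^b$ lies in $\overline{I_m^d}$ exactly when
$w(\balpha)/\ell+b/m\ge d$, that is, when
\[ b\ge h_m\bigl(d\ell-w(\balpha)\bigr). \]
It lies in $I_m^d$ exactly when it is a product of $d$ monomials of $I_m$. By the
case $d=1$ of the previous display, this happens exactly when
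\[ b\ge h_m(u_1)+\cdots+h_m(u_d) \]
for some $d$-splitting $\sigma$ of $\balpha$. Since
$u_1+\cdots+u_d=d\ell-w(\balpha)$, the second bound exceeds the first by
$D_m(\sigma)$. Both ideals are spanned by monomials, so they are equal if and only
if $\min_\sigma D_m(\sigma)=0$ for every $\balpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=\lam_n$, so that $I(\blam)=I_m$ and $I(\blam')=I_{m+\ell}$. Let $\sigma$ be
any splitting. We use \eqref{key} throughout.

(a) If $D_{m+\ell}(\sigma)=0$, then both of its nonnegative summands vanish. In
particular $D_m(\sigma)=0$.

(b) If $m\ge\ell$ and $D_m(\sigma)=0$, then
$0=D_{m-\ell}(\sigma)+D_\ell(\sigma)$, so $D_\ell(\sigma)=0$. Hence
$D_{m+\ell}(\sigma)=D_m(\sigma)+D_\ell(\sigma)=0$.

By Lemma \ref{criterion} it follows, for each $d$, that $I_m^d$ is integrally
closed if $I_{m+\ell}^d$ is, and that the converse holds when $m\ge\ell$.
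\end{proof}

\begin{example}
The ideal $I(2,3,1)$ is normal and $I(2,3,7)$ is not \cite[Example 5.2]{RRV}. The
defects show why (b) fails here. We have $\ell=6$ and $w(a_1,a_2)=3a_1+2a_2$. Up to
order, $\balpha=(1,2)$ has three $2$-splittings.
\[
\begin{array}{c|c|ccc}
\sigma & (u_1,u_2) & D_1 & D_6 & D_7\\ \hline
(1,2),\ (0,0) & (-1,6) & 0 & 1 & 1\\
(1,1),\ (0,1) & (1,4) & 1 & 0 & 1\\
(1,0),\ (0,2) & (3,2) & 1 & 0 & 1
\end{array}
\]
Each of $D_1$ and $D_6$ vanishes somewhere, but never on the same splitting, so
their sum $D_7$ does not vanish at all.
\end{example}

\begin{remark}
The proof of Lemma \ref{criterion} shows that the length $q_m$ of
$\overline{I_m^d}/I_m^d$ equals $\sum_{\balpha}\min_\sigma D_m(\sigma)$. By
\eqref{key} we have $D_m\le D_{m+\ell}$ always, and $D_{m+\ell}\le 2D_m$ when
$m\ge\ell$. So for each $d$ the theorem has a quantitative form:
$q_m\le q_{m+\ell}$ always, and $q_{m+\ell}\le 2q_m$ when $m\ge\ell$.
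\end{remark}

\section{The Hypothesis $\lam_n\ge\ell$}

For $m\ge\ell$, a splitting with $D_m=0$ automatically has $D_\ell=0$. When $m$ is
slightly smaller than $\ell$ we can still find such a splitting, by moving
variables from one factor to another.

\begin{prop}\label{weaker}
Let $n\ge2$ and suppose that $\lam_n\ge\ell-\min(\lam_1,\ldots,\lam_{n-1})$. Then
$I(\blam)$ is normal if and only if $I(\blam')$ is normal.
\end{prop}

\begin{proof}
By Theorem \ref{main} it remains to show that $I_{m+\ell}$ is normal when $I_m$ is
normal and $m=\lam_n=\ell-s$, where $1\le s\le\lam_i$ for all $i<n$. In this case
\begin{equation}\label{floor}
h_m(u)=u^+-\lfloor su^+/\ell\rfloor .
\end{equation}
Fix $\balpha$ and $d$. By Lemma \ref{criterion} there are $d$-splittings of
$\balpha$ with $D_m=0$. Among them choose $\sigma$ with
$D_\ell(\sigma)=\sum u_j^+-(\sum u_j)^+$ least. By \eqref{key} and Lemma
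\ref{criterion} it suffices to prove that $D_\ell(\sigma)=0$.

Suppose not. Then the $u_j$ take both signs, say $u_1<0<u_2$. Since
$D_m(\sigma)=0$, equality must hold in \eqref{subadd} for the pair $u_1,u_2$. As
$h_m(u_1)=0$ and $h_m$ is nondecreasing, we get
$h_m(u_2)=h_m(u_1+u_2)\le h_m(u_2-1)$. By \eqref{floor} this forces
$su_2\ge\ell$.

Now $\balpha_1\ne\mathbf{0}$, because $u_1<0$. Choose $i$ such that the $i$-th
coordinate of $\balpha_1$ is positive, and put $\omega=\ell/\lam_i$. Then
$1\le\omega\le\ell/s\le u_2$. Move one unit of the $i$-th coordinate from
$\balpha_1$ to $\balpha_2$. This replaces $u_1,u_2$ by $u_1+\omega$ and
$u_2-\omega\ge0$, and leaves $\sum u_j$ unchanged. From \eqref{floor},
$u_1\le-1$ and $s\omega\le\ell$ we obtain
\[ h_m(u_1+\omega)\le(u_1+\omega)^+\le\omega-1,\qquad
   h_m(u_2-\omega)\le h_m(u_2)-\omega+1 . \]
Thus $D_m$ has not increased, and is still $0$. On the other hand
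\[ (u_1+\omega)^++(u_2-\omega)^+\le u_2-1<u_1^++u_2^+ , \]
so $D_\ell$ has decreased. This contradicts the choice of $\sigma$.
\end{proof}

\begin{remark}
In particular $\lam_n\ge\ell-1$ is always enough in Theorem \ref{main}(b). We make
no claim that the bound in Proposition \ref{weaker} is the best possible.
\end{remark}

\end{document}
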